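\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}

\begin{document}

\title{Nested bypasses and universal tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a nested sequence of bypass attachments to a convex surface is universally tight. The obstruction is an \emph{ideal pinwheel}, defined using a canonical cyclic order on the lifted dividing set. We then show that universal tightness can be decided from a convex decomposition for thickened surfaces, books of $I$-bundles and Haken graph manifolds, and that for handlebodies it can be decided in polynomial time.
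\end{abstract}

\maketitle

\section{Introduction}

Throughout, contact structures are positive and cooriented, and the boundary of a convex surface is Legendrian. The dividing set $\Gamma$ of a convex surface is oriented as the boundary of the positive region $R_+$. A contact structure is \emph{universally tight} if its lift to the universal cover is tight.

Let $\Sigma\neq S^2$ be a compact convex surface with a tight neighborhood. Honda, Kazez and Mati\'c \cite{HKM} proved that attaching \emph{disjoint} bypasses to $\Sigma$ gives a universally tight contact structure exactly when $\Sigma$ contains no virtual pinwheel. They asked what replaces pinwheels when the bypasses are \emph{nested}, that is, when later ones are attached on top of earlier ones \cite[Question 3.1]{HKM}. Nested bypasses produce every contact structure on $\Sigma\times I$ which has convex top and bottom and is invariant near $\bdry\Sigma\times I$. We study the following:

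\begin{q}
How can one tell whether a nested sequence of bypass attachments, or more generally a convex decomposition, defines a universally tight contact structure?
\end{q}

There are two difficulties. The obstruction is no longer visible on any one surface, and the universal cover offers infinitely many places in which to look for it.

An arc of attachment has two \emph{halves}, which meet at its middle intersection point with $\Gamma$. A \emph{pinwheel} is an embedded polygon whose sides alternate between subarcs of $\Gamma$ and halves of arcs of attachment, such that the boundary orientation runs along each half towards its middle point, and the remaining halves do not meet the polygon again. If $R_+$ and $R_-$ are disks, this is a condition on the cyclic order of some points of $\Gamma$, and it makes sense for any cyclic order.

Suppose then that the points of the lifted dividing set $\widetilde\Gamma$ in the universal cover $\widetilde\Sigma$ have been cyclically ordered. Let $\delta_1,\dots,\delta_k$, $k\geq 1$, be disjoint arcs of attachment in $\widetilde\Sigma$. Denote the middle point of $\delta_i$ by $m_i$, and the endpoints of its positive and negative halves by $a_i$ and $b_i$. The arcs form an \emph{ideal pinwheel} if $a_1,m_1,\dots,a_k,m_k$ occur in this cyclic order and every $b_i$ lies in one of the intervals $(a_j,m_j)$, or if the same holds after reversing the order and exchanging the letters $a$ and $b$.

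\begin{thm}\label{ideal}
Let $\xi$ be a universally tight contact structure on $\Sigma\times[0,1]$ with convex boundary, and let $\Gamma$ be the dividing set of $\Sigma\times\{1\}$. Then $\xi$ determines a $\pi_1(\Sigma)$-invariant cyclic order on $\widetilde\Gamma$ with the following property. Attaching bypasses to $\Sigma\times\{1\}$ along a finite disjoint collection $\mathcal C$ of arcs gives a universally tight contact structure if and only if the lifts of the arcs of $\mathcal C$ contain no ideal pinwheel.
\end{thm}

Applied one layer at a time, this handles any nested sequence. Our main results deal with the second difficulty. Suppose that a compact contact manifold with convex (possibly empty) boundary has been cut successively along convex surfaces into tight balls, and that each boundary component of each cutting surface meets the dividing set. The cutting surfaces and all the dividing sets form a finite combinatorial object which determines the contact structure. We call it a \emph{diagram}.

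\begin{thm}\label{handlebody}
Let $(H,\xi)$ be a contact handlebody, obtained from a tight ball by gluing pairs of disks in its boundary which together contain $N$ dividing arcs. Universal tightness of $\xi$ can be decided in time polynomial in $N$. If it fails, then a cover of degree at most $N^{N^3+1}$ is overtwisted.

If $\bdry\Sigma\neq\emptyset$, then universal tightness of a nested sequence of bypass attachments to $\Sigma$ can also be decided in polynomial time.
\end{thm}

In the last statement the input is an explicit drawing of the successive dividing sets and arcs of attachment on a triangulation of $\Sigma$.

\begin{thm}\label{main}
There is an algorithm which decides whether $(M,\xi)$ is universally tight in each of the following cases:
\begin{enumerate}
\item $M=\Sigma\times I$, where $\Sigma$ may be closed, and $\xi$ is given by a nested sequence of bypass attachments.
\item $(M,\xi)$ is given by a diagram which first cuts $M$ along disjoint incompressible annuli into handlebodies.
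\item $M$ is a graph manifold, possibly closed, and $(M,\xi)$ is given by a diagram which first cuts $M$ along incompressible tori into Seifert fibered spaces with boundary, and then along essential vertical annuli into solid tori.
\end{enumerate}
\end{thm}

Case (2) includes compression bodies and books of $I$-bundles. The theorem does not cover closed hyperbolic manifolds; see Section~\ref{last}.

The universally tight structures were identified for solid tori, $T^2\times I$, torus bundles and circle bundles by Giroux and Honda, in the course of their classification theorems \cite{G2,G3,H1,H2}. See \cite{Mas} for Seifert fibered spaces, and \cite{Cof,HKM3} for $\Sigma\times I$ with special dividing sets. The gluing theorems of \cite{Col,HKM2} give sufficient conditions for universal tightness. The closest earlier algorithm is Honda's state traversal \cite{H3}, which decides \emph{tightness} on a handlebody. It applies to each finite cover separately, so a search through the covers can detect that $\xi$ is virtually overtwisted, but cannot confirm that it is universally tight. We know of no earlier algorithm which does this for general handlebodies or thickened surfaces.

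Our method is to record, for each side of a lifted cutting surface, the order in which the dividing curve of a very large ball on that side visits the dividing arcs of the surface. This order contains everything that matters for tightness. We show that for disks, annuli and tori it has a finite description.

\section{Proof of Theorem~\ref{ideal}}

We use Legendrian realization and edge-rounding freely \cite{G1,H1}. We do not distinguish between contact manifolds which differ by an invariant collar, by rounding edges, or by a change of the characteristic foliation on the boundary which preserves the dividing set. We need four standard facts.

\begin{itemize}
\item[(F1)] A tight ball with convex boundary has connected dividing set. Given a connected dividing set on the boundary, there is a unique tight contact structure on the ball up to isotopy \cite{E}.
\item[(F2)] Up to orientation-preserving diffeomorphism, there are two arcs of attachment on a sphere with connected dividing set. A bypass along one of them disconnects the dividing set. The other is \emph{trivial}: a bypass along it exists in an invariant neighborhood of the sphere, and attaching it adds an invariant collar \cite{H3}. Thus a tight ball remains tight after one bypass attachment if and only if its dividing set remains connected.
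\item[(F3)] On a convex surface with at least two dividing arcs ending on a given boundary component, a $\bdry$-parallel arc joining adjacent endpoints on that component gives a bypass \cite{H1}.
\item[(F4)] A contact structure on $\Sigma\times I$ with convex top and bottom, which is invariant near $\bdry\Sigma\times I$, is given by finitely many nested bypass attachments \cite{G2,H3}.
\end{itemize}

\subsection{Caps}

A \emph{face} of a contact manifold with convex boundary is a disk $W$ in its boundary which meets the dividing set in $n\geq1$ properly embedded arcs. We take $\bdry W$ to be Legendrian. A \emph{cap} on $W$ is a tight ball $U$ which has $W$ as a face. The dividing curve of $\bdry U$ runs through the arcs of $\Gamma_W$ in some cyclic order. This order determines the arcs in the complementary face, so by (F1) it determines $U$ rel $W$. We regard caps with the same order as equal.

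After introducing corners, a cap can be written as $W\times[0,1]$, with $W=W\times\{0\}$ and with the contact structure invariant near $\bdry W\times[0,1]$. We call the dividing set of $W\times\{1\}$ the \emph{top} of the cap. If the endpoints $x_i$ of $\Gamma_W$ are numbered counterclockwise, then edge-rounding joins $(x_i,0)$ to $(x_{i+1},1)$. Hence the top and the order can be read off from each other. Attaching a cap along a face replaces $\Gamma_W$ by the top. The \emph{trivial cap} is the invariant one.

\begin{lemma}\label{factor}
Every cap on a face with $n$ arcs is obtained from the trivial cap by fewer than $n$ bypass attachments, which can be found in polynomial time. Consequently, one can decide in polynomial time whether a tight ball remains tight when caps are attached along disjoint faces.
\end{lemma}

\begin{proof}
There is only one cap if $n=1$. Otherwise choose an arc of the top which joins adjacent endpoints $x_i$ and $x_{i+1}$. Then $x_{i-1}$ and $x_i$ are joined by a dividing arc in $\bdry U-W$. If $\Gamma_W$ does not already join $x_i$ to $x_{i+1}$, consider the arc of attachment in $W$ which runs parallel to $\bdry W$ and meets $\Gamma_W$ near $x_{i-1},x_i,x_{i+1}$. It is trivial on the sphere $\bdry U$ for attachment from the inside, so it bounds a bypass in $U$. Pushing $W$ across this bypass joins $x_i$ to $x_{i+1}$. Now remove this common arc from the face and the top, and use induction.

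For the second statement, attach the bypasses one at a time and apply (F2).
\end{proof}

Write $U\leq U'$ if $U$ embeds in $U'$ rel $W$. The next lemma implies that this is a partial order, a fact due to Mathews \cite{Mat}. We will also need the polynomial bound.

\begin{lemma}\label{chain}
In an increasing sequence of caps on a face with $n$ arcs, the order changes at most $n^3$ times.
\end{lemma}

\begin{proof}
If $U\leq U'$, the region between them is a cap on the face of $U$ complementary to $W$. By Lemma~\ref{factor} we may therefore assume that each cap in the sequence comes from the preceding one by attaching one bypass outside $W$. We identify all the boundary spheres rel $W$.

Mark a point on each arc of $\Gamma_W$. For marked points $p\neq q$, choose an angular coordinate on the annulus $S^2-\{p,q\}$ which increases counterclockwise around $q$, and whose zero level is an arc in $W$ meeting each dividing arc at most once. Let $2\pi w(p,q)$ be the variation of this coordinate along $\Gamma$ from $q$ to $p$. The two subarcs from $q$ to $p$ are disjoint, so changes in $w(p,q)$ may be computed using either one. Since $\Gamma_W$ is fixed, we always have $|w(p,q)|<n$.

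Each bypass is trivial on the sphere. By (F2) we may take $\Gamma=\R\cup\{\infty\}$, with the arc of attachment made of the upper semicircle from $-1$ to $0$ and the lower semicircle from $0$ to $1$. Put $I=(-1,0)$ and $J=(0,1)$. The new dividing curve comes from $-\infty$, passes over $I$, runs along $J$, returns to $-1$ along the two semicircles, runs along $I$, and passes under $J$ on its way to $+\infty$.

If neither $p$ nor $q$ lies in $J$, the new curve is isotopic to the old one rel neighborhoods of $p$ and $q$: retract the finger containing $J$, and then straighten the part which passes under $J$. By symmetry the same holds if neither point lies in $I$. In both cases $w(p,q)$ is unchanged. If $p\in I$ and $q\in J$, then the variation of $\arg\frac{z-q}{z-p}$ from $q$ to $p$ is $0$ on the old curve and $-2\pi$ on the new one, so $w(p,q)$ drops by one. The same holds with $p$ and $q$ exchanged.

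The order changes only if both $I$ and $J$ contain marked points. This can happen at most $\binom n2\cdot 2n\leq n^3$ times.
\end{proof}

Suppose that $E$ is a tight contact manifold which is exhausted by balls $U_1\subset U_2\subset\cdots$ with convex boundary, and that $W$ is a face of $E$. By Lemma~\ref{chain}, the caps $(U_k,W)$ are eventually equal. Their common value is the \emph{limit cap} of $E$ on $W$. It does not depend on the exhaustion, since any two exhaustions can be interleaved. Every compact part of $E$ embeds rel $W$ in the limit cap. The corresponding \emph{limit orders} are compatible under inclusion of faces, and are preserved by contactomorphisms.

\begin{proof}[Proof of Theorem~\ref{ideal}]
Take $E=\widetilde\Sigma\times[0,1]$. Any finite subset of $\widetilde\Gamma$ lies in a face, so the limit orders define a cyclic order on $\widetilde\Gamma$. It is invariant under deck transformations.

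An overtwisted disk is compact. Hence the new contact structure is universally tight if and only if, for every finite set $\mathcal C'$ of lifted arcs and all large $k$, the ball $U_k$ remains tight when bypasses are attached along $\mathcal C'$. For large $k$, the dividing curve of $\bdry U_k$ meets these arcs in the limit order. The regions $R_\pm(\bdry U_k)$ are disks, so the pinwheels of $\mathcal C'$ on $\bdry U_k$ are exactly its ideal pinwheels.

Attaching the bypasses of a pinwheel disconnects the dividing set, and the result is overtwisted. Conversely, let $W\subset\bdry U_k$ be the complement of a small disk which is centered on the dividing curve and misses $\mathcal C'$. Then $U_k$ is the trivial cap on $W$. By \cite[Theorem 1.2]{HKM}, attaching finitely many disjoint bypasses to the tight invariant neighborhood of a convex disk gives a tight contact structure if there are no pinwheels.
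\end{proof}

\begin{rmk}
Consider a tight $T^2\times I$ made of two basic slices of opposite signs. It is not universally tight \cite{G2,H1}, so the second bypass gives an ideal pinwheel. Each slice is universally tight on its own, so neither bypass gives a virtual pinwheel.
\end{rmk}

\section{Proof of Theorem~\ref{handlebody}}

\subsection{Passing caps across the disks}

Let $H$ be obtained from the tight ball $B$ by gluing each of the given faces $W$ to its partner $\overline W$. The universal cover is a tree of copies of $B$. Fix one copy, and let $B_k$ be the union of the copies at distance at most $k$ from it. Then
\[
B_k=B\cup\bigcup_W C^k_W,
\]
where $C^k_W$ is the part beyond $W$, and $C^0_W$ is the trivial cap. By equivariance,
\begin{equation}\label{relay}
C^{k+1}_{\overline W}\cong B\cup\bigcup_{V\neq W}C^k_V,
\end{equation}
where the right-hand side is regarded as a ball with face $W$.

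Suppose that $B_k$ is tight and that the orders of the caps $C^k_W$ are known. The right-hand side of \eqref{relay} is contained in $B_k$, so it is a cap. We find its order by replacing each $\Gamma_V$, $V\neq W$, by the top of $C_V^k$ and following the resulting curve. Lemma~\ref{factor} then decides whether $B_{k+1}$ is tight. This takes time polynomial in $N$, independently of $k$.

We have $C^k_W\leq C^{k+1}_W$. By Lemma~\ref{chain}, unless we first find an overtwisted ball, there is some $k\leq N^3$ for which $C^{k+1}_W=C^k_W$ for all $W$. From then on \eqref{relay} reproduces the same caps, and every $B_j$ with $j\geq k$ is contactomorphic to $B_k$. Thus $\xi$ is universally tight if and only if $B_{N^3}$ is tight, and we have decided this in polynomial time.

The ball $B_{N^3}$ consists of at most $N^{N^3+1}$ copies of $B$. Each pair of faces defines a partial permutation of these copies. Extending these to permutations gives a cover of $H$ which has that many sheets and contains the interior of $B_{N^3}$. This proves the first part of the theorem.

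\subsection{From bypasses to diagrams}\label{convert}

We next explain how to update a diagram when a bypass is attached to the boundary.

\begin{lemma}\label{bigon}
Let $F$ be a properly embedded convex surface in a tight contact manifold $M$. Move $\bdry F$ by an isotopy of $\bdry M$ which creates or cancels one bigon with $\Gamma_{\bdry M}$, and assume that the component being moved meets $\Gamma_{\bdry M}$ both before and afterwards. Then $F$ extends across an invariant collar of $\bdry M$ to a convex surface with the new boundary. Its dividing set in the collar consists of product arcs and one $\bdry$-parallel arc. The latter surrounds that corner of the bigon for which the corresponding bypass is trivial.
\end{lemma}

\begin{proof}
Use the product extension except over the segment of $\bdry F$ between the two intersection points with $\Gamma_{\bdry M}$ which flank the bigon. What remains is a rectangle with Legendrian boundary, which we make convex. It has three dividing endpoints on the side where the bigon is present and one on the opposite side. There are two possible dividing sets, and by (F3) they give bypasses centered at the two corners of the bigon. One of these bypasses is trivial. For the other, the bigon is a pinwheel, which contradicts tightness.
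\end{proof}

Suppose that $\bdry\Sigma\neq\emptyset$. Choose Legendrian arcs $\beta_j$ which cut $\Sigma$ into a disk. The invariant neighborhood of $\Sigma$ is cut into a ball by the disks $D_j=\beta_j\times I$, and $\Gamma_{D_j}$ has one vertical arc for each component of $\beta_j-\Gamma_\Sigma$. (If $\Gamma_\Sigma$ has a contractible closed component, the structure is overtwisted and we stop.)

Assume inductively that the manifold constructed so far is universally tight, and let $\delta$ be the next arc of attachment. Using Lemma~\ref{bigon}, slide each point of $\delta\cap\bdry D_j$ off the nearer end of $\delta$. The complementary ball is still tight. Attach the bypass to this ball, apply (F2), and then apply the algorithm above. If the result is universally tight, use Lemma~\ref{bigon} to move the curves $\bdry D_j$ back to their original positions, and continue. Each point of $\delta\cap\beta_j$ costs a bounded number of bigon moves, so the procedure takes polynomial time. This completes the proof of Theorem~\ref{handlebody}. \qed

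\begin{rmk}\label{update}
The same procedure updates the diagram of a tight manifold which is cut along annuli into a union $X$ of handlebodies. We first push the boundaries of the annuli off $\delta$. By the proof of Lemma~\ref{bigon}, each bigon move changes $X$ only over two disks in $\bdry X$, and the new dividing set there is known. We push the cutting disks of $X$ off these two disks before making the move. Finally we push them off $\delta$ and attach the bypass.
\end{rmk}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Reduction of Case \textup{(1)} to Case \textup{(2)}]
By Theorem~\ref{handlebody} we may assume that $\Sigma$ is closed. Choose a nonseparating Legendrian curve which meets $\Gamma_\Sigma$. The vertical annulus over it has vertical dividing arcs, and cuts the invariant neighborhood of $\Sigma$ into a handlebody. Now attach the bypasses one at a time using Remark~\ref{update}, and apply Case (2) after each one.
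\end{proof}

An annulus lifts to an infinite strip, so the iteration \eqref{relay} need not terminate. We will instead show that its limit has a finite description, and that one can check a proposed description.

\subsection{Unfoldings}

For later use we work a little more generally than Case (2) requires. A \emph{system} is a finite set of \emph{types}. Each type $t$ consists of the following:
\begin{itemize}
\item A contact handlebody $X_t$, given by a diagram, with disjoint incompressible annuli in $\bdry X_t$. Their lifts to $\bdry\widetilde X_t$ are called \emph{strips}.
\item An \emph{exit}, which is either one of the strips or a face of $\widetilde X_t$ disjoint from the strips.
\item For each annulus $A$, a type $t(A)$ whose exit is a strip, and a gluing of $A$ to the annulus covered by that exit.
\end{itemize}
The \emph{unfolding} $E_t$ is defined recursively: take $\widetilde X_t$, and glue a copy of $E_{t(A)}$ by its exit to each strip over $A$, other than the exit of $t$. Thus $E_t$ is a tree of \emph{pieces} $\widetilde X_s$. In Case (2), $\widetilde M$ is an unfolding. There is one type for each side of each annulus, and one more whose exit is an arbitrary small face. All the other unfoldings of this system embed in $\widetilde M$. So Case (2) is a consequence of the following:

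\begin{prop}\label{system}
One can decide whether all the unfoldings of a system are tight. If they are, one can compute the limit cap on each exit which is a face.
\end{prop}

By Theorem~\ref{handlebody} we may assume that every $X_t$ is universally tight. In particular the strips contain no closed dividing curves.

On each annulus choose a projection to its core which is generic on the dividing set, compatibly with the gluings. Cut the annulus along fibers into rectangles, each of which contains exactly one critical point or endpoint of the dividing set. In each rectangle fix an increasing sequence of faces, which starts with a face having one arc, gains one $\bdry$-parallel arc at each step, and ends with the whole rectangle. A \emph{window} in a strip is a lift of one of these faces, or a union of finitely many consecutive rectangles. An exit which is a face counts as a single window. The \emph{marked points} are the intersections of the dividing set with the boundaries of windows. In each strip they form finitely many orbits under the stabilizer $\Z$.

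The manifold $\widetilde X_t$ is a tree of balls, and each finite subtree $\mathcal T$ gives a ball $B_{\mathcal T}$. To form a \emph{block} in $E_t$, choose a finite connected set of pieces which contains the first piece, choose a ball $B_{\mathcal T}$ in each, and glue adjacent balls along a window of their common strip. Elsewhere we push the balls slightly apart. Blocks are balls, and they exhaust $E_t$. Repeated use of Lemma~\ref{factor} decides whether a block is tight.

\subsection{Certificates}

Suppose that for each type $t$ we are given a cyclic order $o_t$ on the marked points of its exit, subject to:

\begin{itemize}
\item[(C0)] For each window $W$ in the exit, $o_t$ restricts to the order of a cap $C_t(W)$. If the exit is a strip, $o_t$ is invariant under its stabilizer.
\end{itemize}

A \emph{configuration} of type $t$ consists of a ball $B_{\mathcal T}\subset\widetilde X_t$ and finitely many windows in its boundary, lying in distinct strips other than the exit. Its \emph{ball} is obtained by attaching $C_{t(A)}(W)$ to each chosen window $W$ over $A$. We \emph{enlarge} a configuration by enlarging $\mathcal T$ and by enlarging or adding windows. The old ball then embeds in the new one. We call the orders $o_t$ a \emph{certificate} if they also satisfy:

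\begin{itemize}
\item[(C1)] The ball of every configuration has connected dividing set.
\item[(C2)] For each window $W$ in the exit of $t$, every configuration of type $t$ has an enlargement whose ball, as a cap on $W$, equals $C_t(W)$.
\end{itemize}

\begin{lemma}\label{zip}
If \textup{(C0)} and \textup{(C1)} hold, the ball of every configuration is tight.
\end{lemma}

\begin{proof}
The ball $B_{\mathcal T}$ is tight, and a cap on a face with one arc is trivial. So it suffices to enlarge a window $W$ by one step to a window $W'$. Let $U_2$ be the given cap on $W'$, and let $U_1$ be the rest of the ball. We assume that $U_1\cup_WU_2$ is tight, and must show that $U_1\cup_{W'}U_2$ is tight. By the choice of rectangles there are two cases.

Suppose first that every dividing arc of $W'$ meets $W$. Let $C$ be obtained from the trivial cap on $W'$ by attaching $U_2$ on top of it along $W$. Then $C$ embeds in $U_2$ rel $W'$, and $U_2$ embeds in $C$ rel $W$. So $C$ and $U_2$ induce the same order on the arcs of $W$, and hence on those of $W'$. It follows that $U_1\cup_{W'}U_2=U_1\cup_{W'}C=U_1\cup_WU_2$.

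Otherwise $W$ is, up to isotopy, the complement in $W'$ of a half-disk around one $\bdry$-parallel arc. By (F3) this half-disk is a bypass inside $U_1\cup_{W'}U_2$. Removing an invariant neighborhood of it leaves $U_1\cup_WU_2$. Thus the two balls differ by one bypass attachment, and the conclusion follows from (C1) and (F2).
\end{proof}

\begin{lemma}\label{cert}
If a certificate exists, then every $E_t$ is tight, and its limit cap on each window $W$ of the exit is at most $C_t(W)$. Conversely, if every $E_t$ is tight, then the limit orders form a certificate.
\end{lemma}

\begin{proof}
Given a certificate, we show by induction on the number of pieces that every block $U\subset E_t$ is tight, and that $U\leq C_t(W)$ if $W$ is a face of $U$. Write $U=B_{\mathcal T}\cup\bigcup U_i$, where $U_i$ is a block in some $E_{t_i}$, attached along a window $W_i$. By induction $U_i\leq C_{t_i}(W_i)$. Hence $U$ embeds in the ball of the configuration $(\mathcal T,\{W_i\})$, which is tight by Lemma~\ref{zip}. By (C2) this ball embeds in $C_t(W)$ rel $W$.

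Conversely, use the limit orders. Condition (C0) is clear. Each limit cap is represented by a block, so the ball of each configuration embeds in $E_t$, and (C1) holds. For (C2), choose a block $B_{\mathcal T}\cup\bigcup U_i$ which represents the limit cap on $W$, and whose subtree and windows $W_i$ contain those of the given configuration. Enlarge each $U_i$ until it represents the limit cap on $W_i$. The result is the ball of an enlargement, and it still represents the limit cap on $W$.
\end{proof}

\subsection{The limit orders have finite descriptions}

Let $c$ generate the stabilizer of a strip. A $c$-invariant cyclic order on the marked points has a rotation number in $\R/\Z$, defined as for a circle homeomorphism. It is determined to within $1/L$ by the order of $p,cp,\dots,c^Lp$, for any marked point $p$.

\begin{lemma}\label{rational}
If $E_t$ is tight and its exit is a strip, then the limit order has rational rotation number.
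\end{lemma}

\begin{proof}
Let $A$ be the annulus covered by the exit, and suppose that its core meets $\Gamma_A$ in $n$ points. The manifold $E_t/\langle c\rangle$ is exhausted by solid tori $Y$ with convex boundary, with $A\subset\bdry Y$. To see this, repeat the construction of blocks $c$-equivariantly and cocompactly, gluing along an entire strip whenever a power of $c$ preserves it. The resulting subset of $E_t$ is an increasing union of balls. Its quotient is compact, orientable and irreducible with fundamental group $\Z$, so it is a solid torus.

On any given window, the limit cap of $\widetilde Y$ equals that of $E_t$ once $Y$ is large. So the rotation numbers for the $\widetilde Y$ converge to the one for $E_t$. We will show that they lie in
\[
\{\pm j/h : j,h\in\Z,\ 0\leq j\leq n,\ h\geq1\}\subset\R/\Z .
\]
This set is closed and consists of rational numbers, so the lemma will follow.

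Since $Y$ is tight, the dividing curves of $\bdry Y$ are essential and are not meridians. Let $2h$ and $2j$ be their total geometric intersection numbers with a meridian and with the core of $A$. Then $j\leq n$. On the cylinder $\bdry\widetilde Y$ there are $2h$ dividing lines, and $c$ permutes them by a cyclic shift of $\pm2j$ places.

Exhaust $\widetilde Y$ by solid cylinders whose ends are convex meridian disks meeting each line once. After edge-rounding, the disk at the right end gives a noncrossing matching of the $2h$ lines. Apply Lemma~\ref{chain} to the caps on a fixed meridian disk. We find that this matching is eventually constant and independent of the exhaustion. It is therefore invariant under the shift. The same is true at the left end.

Thus the dividing curve of a long solid cylinder can be drawn so that it is invariant under the rotation of the sphere by $2\pi j/h$. This rotation acts on the curve with rotation number $\pm j/h$. The curve runs along each of the $2h$ lines once, so the map sending a marked point to its line is monotone and equivariant. Hence the limit order for $\widetilde Y$ has rotation number $\pm j/h$.
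\end{proof}

An invariant cyclic order with rational rotation number is described by finitely many integers. Indeed, some power $g=c^m$ has rotation number zero, so it fixes a cut in the cyclic order. Opening the order at this cut gives a $g$-invariant linear order. Each $g$-orbit is monotone. Hence, for representatives $p,q$ of the finitely many $g$-orbits, the relation $g^ip<g^jq$ holds always, or never, or exactly when $j-i\geq d$, or exactly when $j-i\leq d$, for some integer $d$. We call an order given by such data \emph{periodic}.

\subsection{Checking a certificate}

We use the following consequence of Rabin's theorem \cite{R} (see also \cite{MS}): there is an algorithm which decides the truth of any sentence about the labeled Cayley tree of a finitely generated free group, in which one may quantify over vertices and over finite sets of vertices.

\begin{lemma}\label{check}
One can decide whether given periodic orders form a certificate.
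\end{lemma}

\begin{proof}
The dividing curves and the boundaries of the cutting disks and windows form an invariant graph on $\bdry\widetilde X_t$. Its vertices and edges, the rectangles, and the chosen faces within rectangles are all indexed by pairs consisting of an element of $\pi_1(X_t)$ and one of finitely many labels. Their incidences are given by right multiplication by finitely many fixed words. A configuration is therefore encoded by a fixed number of finite sets of vertices of the Cayley tree.

The existence of a finite path in a definable graph can be expressed by quantifying over finite sets. So we can say that two marked points lie in the same strip, that a strip is the exit, and that the distance from one marked point to another along a strip exceeds a given integer or has a given residue modulo $m$. It follows that the periodic orders are definable. So are the assertions that they are invariant cyclic orders, that the marked points on each arc of a window are consecutive in the correct order, and that the resulting arcs in the complementary face do not cross. This expresses (C0).

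The dividing set of the ball of a configuration consists of edges of the invariant graph, the dividing arcs of the cutting disks which bound $B_{\mathcal T}$, and the tops of the attached caps. The top of a cap is read off from the successor relation of the order on its window. Hence this dividing set is a finite oriented graph, definable in terms of the sets which encode the configuration. Its connectedness, and the cyclic order of three points on it, are again expressed using paths. Thus (C1) and (C2) are sentences of the allowed kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{system}]
Run two searches in parallel. One looks for an overtwisted block, and the other uses Lemma~\ref{check} to look for a certificate whose orders on strips are periodic. By Lemmas~\ref{cert} and~\ref{rational}, exactly one search succeeds.

Suppose that all the unfoldings are tight and that the exit of $t$ is a face $W$. Continue until we have found a certificate and a block $U\subset E_t$ with $U=C_t(W)$ as caps on $W$. This eventually happens, because the limit orders form a certificate. The limit cap lies between $U$ and $C_t(W)$, so it equals both.
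\end{proof}

\subsection{Tori}

It remains to prove Case (3). Let $T$ be a convex torus with $2m$ essential dividing curves. Draw their lifts as horizontal lines in $\widetilde T$, numbered by $\Z$. A \emph{window} now means a rectangle which crosses a finite interval $J$ of these lines. Fix a window $W_0$ which crosses $4m+2$ lines.

\begin{lemma}\label{torus}
Let $E$ be tight and exhausted by balls. Suppose that $\widetilde T$ is a boundary component of $E$, and that the action of $\pi_1(T)$ extends to an action on $E$ by contactomorphisms. Then the limit cap on $W_0$ determines the limit cap on every window.
\end{lemma}

\begin{proof}
Windows with the same interval $J$ are isotopic through faces, so the top $\kappa_J$ of the limit cap depends only on $J$. Its endpoints lie on the left and right sides of the rectangle. Call an arc with both endpoints on the same side a \emph{cup}. The cups determine $\kappa_J$.

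\begin{claim}
Let $J'\subset J$, and let $C\subset E$ be a cap on a window for $J'$. Then every cup of the top of $C$ is a cup of $\kappa_J$.
\end{claim}

Consider a left cup; right cups are treated in the same way. Take a compact representative of the limit cap for $J$, and translate it to the right along the lines until it is disjoint from $C$. Place both caps on an invariant collar of one long window for $J$. The result is a cap which lies in $E$ and contains the limit cap, so its top is $\kappa_J$. This top is also the horizontal concatenation of the top of $C$, extended by horizontal arcs, with $\kappa_J$. The left cup survives in the concatenation, which proves the claim.

Now let a cup of $\kappa_J$ join lines $i<i'$. By the claim, it and its translate by $2m$ lines both occur for a large enough interval. They are disjoint, so $i'-i<2m$. Run the proof of Lemma~\ref{factor} on the limit cap for $J$, treating first the arcs which the cup encloses and then the cup itself. The arcs of attachment used up to this point lie in the window for $J'=J\cap[i-1,i'+1]$. They produce a cap for $J'$ which lies in $E$ and has the given cup. By the claim, the cup occurs in $\kappa_{J'}$.

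Hence the cups of $\kappa_J$ are exactly the cups of those $\kappa_{J'}$ for which $J'\subset J$ has at most $2m+2$ lines. Each such $J'$ has a translate among the lines crossing $W_0$.
\end{proof}

Let $P$ be the union of the Seifert fibered spaces obtained by cutting $M$ along the tori. For each boundary torus $T$ of $P$ which comes from a cut, let $\overline T$ be its partner. Suppose that for each such $T$ we are given a collar $Y_T\cong T\times I$, described by nested bypass attachments. Put $\widehat P=P\cup\bigcup Y_T$. Take the universal cover of the component of $\widehat P$ containing $T$, and let $E_T$ be the result of deleting one lift of $Y_T$ from it. Consider the conditions:

\begin{itemize}
\item[(T1)] $\widehat P$ is universally tight.
\item[(T2)] For each $T$, the manifolds $E_T$ and $\widetilde Y_{\overline T}$ have the same limit cap on $W_0\subset\widetilde T$.
\end{itemize}

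\begin{claim}
$(M,\xi)$ is universally tight if and only if there are collars satisfying \textup{(T1)} and \textup{(T2)}.
\end{claim}

\begin{proof}
Suppose that such collars exist. By Lemma~\ref{torus}, (T2) holds for all windows. Define blocks in $\widetilde M$ as before, using balls in the lifts of $P$. We show by induction on the number of pieces that a block lying beyond a lift of $T$ is tight, and embeds in $\widetilde Y_T$ rel its window. Indeed, the inductive hypothesis, applied to its branches, shows that it embeds in $E_{\overline T}$. Now apply (T1) and (T2). It follows that every block embeds in the universal cover of a component of $\widehat P$, so $\widetilde M$ is tight.

Conversely, suppose that $\widetilde M$ is tight. Let $E$ be the part of $\widetilde M$ beyond a lift of $T$. The quotient $E/\pi_1(T)$ is exhausted by copies of $T\times I$, since the cover of a Haken manifold corresponding to an incompressible torus has a manifold compactification \cite{S}. Let $Y_T$ be one of these, with convex boundary, and so large that $\widetilde Y_T$ and $E$ have the same limit cap on $W_0$. By Lemma~\ref{torus} they have the same limit cap on every window. By (F4), $Y_T$ is given by bypass attachments. The universal cover of each component of $\widehat P$ embeds in $\widetilde M$, which gives (T1). Replacing each branch $E$ by the corresponding $\widetilde Y_T$ changes no limit caps, which gives (T2).
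\end{proof}

Condition (T1) is decidable by Remark~\ref{update} and Case (2). Assume that it holds. To check (T2), we compute the two limit caps using Proposition~\ref{system}. By residual finiteness, we can pass to a finite cover of $P$ in whose boundary $W_0$ embeds. By Remark~\ref{update}, we can push the vertical annuli off $W_0$ and then extend them through the collars.

The lifted annuli cut the universal cover of $\widehat P$ into copies of $D^2\times\R$, each invariant under the regular fiber. Each copy meets finitely many lifted collars, and meets each of them in a connected set because the annuli are essential. Its intersection with $E_T$ is obtained by omitting at most one of these sets. As types, take the quotients of these intersections by the regular fiber, together with a choice of exit. They are solid tori, and there are finitely many. Their diagrams are found by making the moves of Remark~\ref{update} only in the collars which are kept. A type determines the types of its neighbors, since a neighbor omits a collar exactly when the common strip runs into the omitted collar. Thus $E_T$ is an unfolding with exit $W_0$. The same preparation exhibits $\widetilde Y_{\overline T}$ as an unfolding with exit $W_0$.

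Finally, search in parallel for an overtwisted block in $\widetilde M$ and for collars satisfying (T1) and (T2). Exactly one search succeeds. This completes the proof of Theorem~\ref{main}. \qed

\section{Nested bypasses and hyperbolic manifolds}\label{last}

The following question is not settled here:

\begin{q}
Is universal tightness decidable for contact structures on closed hyperbolic 3-manifolds?
\end{q}

Limit orders exist for incompressible convex surfaces of any genus. What is missing is a finite description of them, since Lemmas~\ref{rational} and~\ref{torus} apply only to annuli and tori.

The question can be stated entirely in terms of nested bypasses. A closed hyperbolic 3-manifold has a finite cover which fibers over the circle \cite{A}. By (F4), the contact structure on the corresponding cover $\Sigma\times\R$ is an infinite sequence of nested bypass attachments, periodic under the monodromy. It is universally tight if and only if its restriction to $\Sigma\times[0,k]$ is universally tight for every $k$. Theorem~\ref{main} decides this for each $k$. A positive answer is therefore equivalent to a computable bound on the number of periods after which the first ideal pinwheel, if there is one, must appear.

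\begin{thebibliography}{99}

\bibitem{A} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{Cof} T. Cofer, \emph{A class of tight contact structures on $\Sigma_2\times I$}, Algebr. Geom. Topol. 4 (2004), 961--1011.

\bibitem{Col} V. Colin, \emph{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999), 43--69.

\bibitem{E} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{G1} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{G2} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem{G3} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

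\bibitem{H1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{H2} K. Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000), 83--143.

\bibitem{H3} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

\bibitem{HKM2} K. Honda, W. H. Kazez and G. Mati\'c, \emph{Convex decomposition theory}, Int. Math. Res. Not. (2002), 55--88.

\bibitem{HKM3} K. Honda, W. H. Kazez and G. Mati\'c, \emph{Tight contact structures on fibered hyperbolic 3-manifolds}, J. Differential Geom. 64 (2003), 305--358.

\bibitem{HKM} K. Honda, W. H. Kazez and G. Mati\'c, \emph{Pinwheels and bypasses}, Algebr. Geom. Topol. 5 (2005), 769--784.

\bibitem{Mas} P. Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. 12 (2008), 1729--1776.

\bibitem{Mat} D. Mathews, \emph{Chord diagrams, contact-topological quantum field theory and contact categories}, Algebr. Geom. Topol. 10 (2010), 2091--2189.

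\bibitem{MS} D. E. Muller and P. E. Schupp, \emph{The theory of ends, pushdown automata, and second-order logic}, Theoret. Comput. Sci. 37 (1985), 51--75.

\bibitem{R} M. O. Rabin, \emph{Decidability of second-order theories and automata on infinite trees}, Trans. Amer. Math. Soc. 141 (1969), 1--35.

\bibitem{S} J. Simon, \emph{Compactification of covering spaces of compact 3-manifolds}, Michigan Math. J. 23 (1976), 245--256.

\end{thebibliography}

\end{document}
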